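\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}

\title{Selective Inference for Clustering Under Unknown Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selective tests ask whether two estimated clusters have different means while accounting for the fact that the data chose the clusters. Existing finite-sample tests require observations that are independent, or whose dependence is known. We give a closed-form selective test and confidence set when the covariance of the \emph{entire} Gaussian data matrix is unknown and unstructured. They are valid in finite samples for arbitrary means, any number of features, and any clustering algorithm. They use the distance from the data to the nearest data set with different clusters, together with an upper bound $\lambda$ on the design effect. For stationary time series and random fields with bounded means, a second test needs no bound on the dependence and is valid for every spectrum. We also find the price of allowing for dependence. Over a wide range of $\lambda$, selective inference after $k$-means has a sharp threshold at squared separation $8\log\lambda$. Above it, the power of our first test tends to one. Below it, no valid test is guaranteed more than trivial power, even if the observations are in fact independent.
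\end{abstract}

\section{Introduction}
\label{sec:intro}

The observations that scientists cluster are often dependent. Cells share a donor or a sequencing batch, spots in a tissue image have neighbors, and protein conformations are successive frames of one simulation. The dependence is rarely known, and it is hard to estimate, because a group of similar observations can be explained either by a shared mean or by shared noise. A test for a difference between two estimated clusters must separate these explanations. It must also account for the use of the same data to choose the hypothesis \citep[see][for a review]{NPW}.

Let $X\in\R^{n\times p}$ have rows $X_1,\dots,X_n$, and suppose that
\begin{equation}
\label{eq:model}
X_1,\dots,X_n \text{ are jointly Gaussian},\qquad \E X_i=\mu_i,\qquad \Cov(X_i,X_j)=\Gamma_{ij}\in\R^{p\times p}.
\end{equation}
All of these parameters are unknown. The $np\times np$ matrix $\Gamma$ may be singular and need not be a Kronecker product. An algorithm $\C$ partitions the rows, and $\Ch_1,\Ch_2$ are two of its clusters. With $\bar\mu_G$ the average of $\mu_i$ over $i\in G$, the hypothesis of \citet{GBW} is
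\begin{equation}
\label{eq:null}
H_0:\ \bar\mu_{\Ch_1}=\bar\mu_{\Ch_2}.
\end{equation}
Following \citet{FST}, we require of a $p$-value $\hat p$ that
\begin{equation}
\label{eq:sel}
\Prob_{H_0}\big(\hat p\le\alpha \;\big|\; \Ch_1,\Ch_2\in\C(X)\big)\le\alpha\qquad\text{for all }\alpha\in(0,1).
\end{equation}

A toy example shows that $\Gamma$ must be restricted in some way. Let $p=1$ and $X_i=y_i\xi+Z_i$, where $y_i=\pm1$ is an unrecorded batch label, $\xi\sim\N(0,M^2)$, and the $Z_i$ are independent standard normal variables. All means are zero. Given $\xi$, however, the data consist of two groups of independent observations at distance $2|\xi|$. Any test that reliably detects well-separated groups therefore rejects this true null with probability close to one when $M$ is large.

The restrictions used so far are strong. \citet{GBW} and \citet{CW} take independent rows with a known covariance. \citet{GD} allow $\Gamma_{ij}=U_{ij}\Sigma$ with both factors known, and give asymptotic results when one factor is known and the other is estimated. \citet{YB} and \citet{CG} return to independent rows and remove an unknown variance and an unknown $\Sigma$, respectively. To do so they replace \eqref{eq:null} by the hypothesis that all tested observations have the same mean. \citet{CG} list as open problems the hypothesis \eqref{eq:null} with unknown $\Sigma$, correlated observations, and pairs of clusters chosen from the data.

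In this work we solve these three problems together, and we determine how much separation is needed to do so.
\begin{enumerate}
\item Given only a bound $\lambda$ on the design effect, so that the effective sample size is at least $n/\lambda$, we construct a closed-form $p$-value for \eqref{eq:null} that satisfies \eqref{eq:sel} in finite samples (Theorem~\ref{thm:main}). It allows any algorithm, any means, and any $p$. It also gives confidence sets and extends to a class of non-Gaussian errors.
\item When the noise is stationary and the means are bounded, we remove the bound $\lambda$ (Theorem~\ref{thm:stat}). No mixing, decay, or smoothness of the spectrum is assumed.
\item Suppose that the true groups are $\delta$ noise standard deviations apart and are clustered by $k$-means. Over a wide range of $\lambda$, our first test has power tending to one if $\delta^2\ge(8+\eps)\log\lambda$, and no valid test can guarantee more than trivial power if $\delta^2\le(8-\eps)\log\lambda$ (Theorem~\ref{thm:sharp}).
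\end{enumerate}

Earlier tests remove nuisance parameters by conditioning on further statistics. We condition on the selection event alone. Our statistic uses the \emph{margin}, which is how far all observations can be moved at once without changing the tested clusters. We prove that under the null, data with separated cluster means are unlikely to lie deep inside the selection event, whatever its shape and however small its probability.

\subsection{Related work}

Selective tests for groups in panel data use repeated measurements on each unit to estimate variances \citep{WSX,AO}. \citet{DZW} obtain asymptotic tests after clustering for general distributions by adding noise to independent observations. For hypotheses that are fixed in advance, \citet{PP} study finite-sample size control under stationary Gaussian errors. To our knowledge, no earlier test satisfies \eqref{eq:sel} in finite samples under unknown, unstructured dependence between observations.

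The distance to the boundary of a selection event appears in the approximately unbiased tests of \citet{TS}, where the covariance is known, and a similar distance drives the propose-test-release method of \citet{DL}. \citet{ZJ} and \citet{ZF} use the stability of a selection rule to obtain unconditional guarantees. Our proofs use the identity of \citet{Stein} and standard Gaussian inequalities. Lemma~\ref{lem:lev} adapts a window-shifting argument of \citet[Section~5.2]{Avron} from point evaluations to contrasts. The proof of Proposition~\ref{prop:margin} extends the isolation argument of \citet{MVV} and \citet{BV} to many observations at once.

\subsection{Notation and organization}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\|x\|_\infty=\max_i\|x_i\|$ for the largest row norm of $x\in\R^{n\times p}$. The tested clusters have sizes $n_1,n_2$, and $n_0=\min(n_1,n_2)$. The vector $\nu\in\R^n$ equals $1/n_1$ on $\Ch_1$, $-1/n_2$ on $\Ch_2$, and zero elsewhere. In statements about validity, $\Ch_1$ and $\Ch_2$ are fixed disjoint sets and $E\subset\R^{n\times p}$ is any Borel set with $\Prob(X\in E)>0$. The choice $E=\{x:\Ch_1,\Ch_2\in\C(x)\}$ gives \eqref{eq:sel}. A data-driven choice of the pair is handled by including it in $E$.

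Section~\ref{sec:setup} introduces the design effect and the margin. Section~\ref{sec:method} presents the two tests, Section~\ref{sec:compute} explains how to compute them, and Section~\ref{sec:power} studies their power. We close with a discussion in Section~\ref{sec:discussion}. The appendices contain the proofs.

\section{Comparing two estimated clusters of dependent observations}
\label{sec:setup}

\subsection{A bound on the design effect}

We say that the design effect is at most $\lambda$ if there is an unknown $\sigma^2>0$ such that
\begin{equation}
\label{eq:deff}
\tr\Gamma_{ii}\ge\sigma^2\qquad\text{and}\qquad\sum_{j=1}^n\|\Gamma_{ij}\|_*\le\lambda\sigma^2\qquad\text{for all }i.
\end{equation}
If $\Gamma_{ij}=U_{ij}\Sigma$ for a correlation matrix $U$, we can take $\lambda=\max_i\sum_j|U_{ij}|$, whatever $\Sigma\neq0$ is. This gives $\lambda=1$ in the model of \citet{CG}. It gives $\lambda=1+(m-1)\rho$ for unrecorded batches of size $m$ with correlation $\rho\ge0$, and $\lambda\le(1+|\rho|)/(1-|\rho|)$ for a first-order autoregression. Without any product structure, $\lambda=m+1$ suffices when the rows have equal total variance and each is correlated with at most $m$ unspecified others.

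\subsection{The margin of a clustering}
\label{sec:intuition}

The margin of $x$ is
\begin{equation}
\label{eq:margin}
g(x)=\inf\{\|x'-x\|_\infty : x'\notin E\}.
\end{equation}
It is zero outside $E$. To see why it is useful, let $p=1$ and let $\Gamma$ be invertible. If $\Gamma$ were known, we would follow the data along the line with direction $\Gamma\nu$ and compute a truncated normal probability. We do not know this line, but we know two things about it. Moving with velocity $-n_0\Gamma\nu/(\lambda\sigma^2)$ displaces no observation at more than unit speed, by \eqref{eq:deff}, so the data stay in $E$ for a time $g(x)$. Under \eqref{eq:null}, the same motion raises the log-density at the rate $n_0\nu^\top x/(\lambda\sigma^2)$, which involves $\Gamma$ only through $\lambda\sigma^2$. Thus a data set with a large margin and a large difference in means is much less likely than other data sets in $E$.

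The remaining obstacle is $\sigma^2$. The spread within the clusters can be far below $\sigma$, because clustering selects tight groups. We therefore add a second motion that expands each cluster. It gains volume when the spread is too small for $\sigma$, and a suitable combination of the two motions gains probability at a rate that is free of $\sigma$.

\section{Selective $p$-values under unknown dependence}
\label{sec:method}

\subsection{A test under a bounded design effect}

Let $d$ be half the distance between the two cluster means, and let $s^2$ be the average of the two within-cluster mean squares:
\[
d=\tfrac12\|\bar x_{\Ch_1}-\bar x_{\Ch_2}\|,\qquad
s^2=\frac12\sum_{a=1}^2\frac1{n_a}\sum_{i\in\Ch_a}\|x_i-\bar x_{\Ch_a}\|^2 .
\]
Our statistic and its degrees of freedom are
\begin{equation}
\label{eq:T}
T=\frac{\min(g,d)\,d}{s\,(2d+s)},\qquad \kappa=\frac{n_0}{\sqrt2\,\lambda}-6,
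\end{equation}
with $T=0$ if $s=0$. We propose the $p$-value $p_\lambda=G_\kappa(T)$, where
\begin{equation}
\label{eq:G}
G_\kappa(t)=\sqrt{\kappa t}\,\Big(\frac{1+1/\kappa}{1+t}\Big)^{(\kappa+1)/2}\ \text{ if }\kappa t\ge1,\qquad G_\kappa(t)=1\ \text{ otherwise}.
\end{equation}

\begin{theorem}[Validity under a bounded design effect]
\label{thm:main}
Under model \eqref{eq:model}, condition \eqref{eq:deff}, and null \eqref{eq:null},
\[
\Prob(p_\lambda\le\alpha\mid X\in E)\le\alpha\qquad\text{for all }\alpha\in(0,1).
\]
The same holds under the null $\bar\mu_{\Ch_1}-\bar\mu_{\Ch_2}=\Delta_0$ if $d$ is replaced by $\frac12\|\bar x_{\Ch_1}-\bar x_{\Ch_2}-\Delta_0\|$.
\end{theorem}

Appendix~\ref{app:main} proves the theorem by applying Stein's identity to the two motions of Section~\ref{sec:intuition}. For a sense of scale, two clusters of $1{,}000$ observations with $d=4$, $s=1.4$, and $g=0.3$ give $p_\lambda=0.015$ at $\lambda=5$. The $p$-value is nondecreasing in $\lambda$. An analyst who does not want to fix $\lambda$ can therefore report the largest design effect at which the test still rejects.

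\subsection{Confidence sets and non-Gaussian errors}

Because $T$ increases with $d$, inverting the test gives a ball, possibly of infinite radius, around $\bar x_{\Ch_1}-\bar x_{\Ch_2}$. Its conditional coverage is at least $1-\alpha$. Let $\kappa>0$, $G_\kappa(t_\alpha)=\alpha$, and $d_\alpha=s\{t_\alpha+(t_\alpha^2+t_\alpha)^{1/2}\}$. If $g\ge d_\alpha>0$, the radius is $2d_\alpha$. For $\alpha=0.05$ and large $\kappa$, this is about $7.2\,s\sqrt{\lambda/n_0}$. By comparison, with $p=1$, two equal groups fixed in advance, and known $\sigma$, the $z$-interval that allows for \eqref{eq:deff} has radius about $2.8\,\sigma\sqrt{\lambda/n_0}$.

Normality enters the proof only through integration by parts, which gives the following extension.

\begin{corollary}[Non-Gaussian errors]
\label{cor:nongauss}
Let $X_i=\mu_i+\sum_{l=1}^N\beta_{il}\Sigma^{1/2}Z_l$ with $\Sigma\ne0$. Suppose that all entries of $Z_1,\dots,Z_N\in\R^p$ are independent and centered, and that each has its own unknown density $e^{-V}$ with $1/B\le V''\le1$. Then the conclusions of Theorem~\ref{thm:main} hold whenever
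\[
\lambda\ge B\,\frac{\max_i\sum_{j,l}|\beta_{il}\beta_{jl}|}{\min_i\sum_l\beta_{il}^2}.
\]
\end{corollary}

\subsection{A test for every stationary covariance}
\label{sec:stat}

Now let the rows be indexed by a set $I\subset\mathbb Z^D$ of $n$ times or sites, and suppose that $\Gamma_{ij}$ depends only on $i-j$. We assume nothing else about $\Gamma$, so the design effect can be as large as $n$.

Let $w\in\R^I$ be a contrast determined by the clusters, with $\sum_iw_i=0$ and $\sum_i|w_i|=1$. The main example is half the difference in means between the parts of $\Ch_1$ and $\Ch_2$ that lie in an interior window of $I$. Let $\mathcal H\subset\mathbb Z^D$ be a finite set of shifts that contains $0$ and satisfies $\operatorname{supp}(w)+\mathcal H-\mathcal H\subset I$. The role of the effective sample size is played by
\begin{equation}
\label{eq:k}
k=\frac{|\mathcal H|}{n\,\|\hat w\|_\infty^2},\qquad \|\hat w\|_\infty=\max_{\omega\in\R^D}\Big|\sum_jw_je^{\mathrm i\langle\omega,j\rangle}\Big|.
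\end{equation}
This number depends on the cluster labels only. It is large when their pattern does not resemble any single wave.

Write $\rad(x)=\min_{c\in\R^p}\max_i\|x_i-c\|$. For a given $R\ge0$, let $r=\rad(x)+R$ and $d_w=\|x^\top w\|$, and define
\[
T_{\rm stat}=\frac{\min(g,d_w/20)\,d_w^2}{r^3},\qquad p_{\rm stat}=\min\big\{1,\ 5\exp(-kT_{\rm stat}/14)\big\},
\]
with $T_{\rm stat}=0$ if $r=0$.

\begin{theorem}[Validity for every spectrum]
\label{thm:stat}
Suppose that $X$ follows \eqref{eq:model} with a stationary $\Gamma$, and that $E$ is unchanged when a common vector is added to all rows. If $\mu^\top w=0$ and $\rad(\mu)\le R$, then
\[
\Prob(p_{\rm stat}\le\alpha\mid X\in E)\le\alpha\qquad\text{for all }\alpha\in(0,1).
\]
\end{theorem}

With $R=0$, the null says that the clusters are fluctuations of one stationary Gaussian process, and no prior bound of any kind is needed. The proof, in Appendix~\ref{app:stat}, rests on a dichotomy. Stationary noise that has few large directions cannot line up with $w$. Noise that has many large directions pushes the data to the boundary of $E$.

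\section{Computing the selective $p$-values}
\label{sec:compute}

The margin is the only quantity above that depends on the algorithm. Both $p$-values are nonincreasing in $g$, so they remain valid when $g$ is replaced by a lower bound.

\paragraph{$k$-means.} The cost of a partition into $K$ nonempty clusters is its within-cluster sum of squares. We call $\C$ an \emph{$A$-approximate $k$-means algorithm} if, on every input, its cost is at most $A$ times the minimum and each row is at least as close to its own cluster mean as to any other. Exact $k$-means has $A=1$.

Take a partition $\mathcal G$ of the rows of $x$, with labels $a(i)$, cluster means $c_1,\dots,c_K$, cost $W$, and smallest cluster size $n_{\min}$. The following \emph{certificate} checks a candidate margin $\gamma>0$.
\begin{enumerate}
\item Set $\eta_0=(1+\sqrt A)(\sqrt W+\gamma\sqrt n)/\sqrt{n_{\min}}$. Fail unless $2\eta_0<\min_{a\ne b}\|c_a-c_b\|$.
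\item Set $\zeta_i=\min_{b\ne a(i)}\|x_i-c_b\|-\|x_i-c_{a(i)}\|$ and $\rho_i=\|x_i-c_{a(i)}\|+2(\eta_0+\gamma)$, and define
\[
\mathcal A(\eta)=\{i:\zeta_i\le2(\eta+\gamma)\},\qquad
\Psi(\eta)=\gamma+\frac{\sum_{i\in\mathcal A(\eta)}\rho_i}{(n_{\min}-|\mathcal A(\eta)|)_+}\in(0,\infty].
\]
\item Iterate $\eta_{t+1}=\min\{\eta_t,\Psi(\eta_t)\}$ until it stops changing, at $\eta_*$. Succeed if $\mathcal A(\eta_*)$ is empty.
\end{enumerate}
The sets $\mathcal A(\eta_t)$ are nested, so there are at most $n+2$ iterations.

\begin{proposition}[A certified margin]
\label{prop:cert}
If the certificate succeeds, then every $A$-approximate $k$-means algorithm returns $\mathcal G$ on every $x'$ with $\|x'-x\|_\infty\le\gamma$.
\end{proposition}

Appendix~\ref{app:kmeans} has the proof. In place of $g$ we use the largest $\gamma\in\{2^j:j\in\mathbb Z\}$ that succeeds, or zero if there is none. Exact $k$-means never has to be solved. We may obtain $\mathcal G$ by any heuristic and run the certificate with $A=1$, since success also proves that $\mathcal G$ is optimal.

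\paragraph{Hierarchical clustering.} Let $D_{\rm in}$ be the largest distance within a cluster and $D_{\rm out}$ the smallest distance between points of different clusters. If $D_{\rm in}<D_{\rm out}$, then single, average, and complete linkage finish all merges within the clusters before making any other. Moving every row by at most $\gamma$ changes each distance by at most $2\gamma$. Hence $g\ge(D_{\rm out}-D_{\rm in})/4$ when the tree is cut at $K$ clusters.

\section{Power and the sharp threshold}
\label{sec:power}

Let $n\to\infty$ with $K\ge2$, $p$, $A$, and constants $\pi_0,\varsigma>0$ fixed. We consider model \eqref{eq:model} with
\begin{equation}
\label{eq:mix}
\mu_i\in\{\theta_1,\dots,\theta_K\},\qquad |\{i:\mu_i=\theta_a\}|\ge\pi_0n,\qquad \Gamma_{ii}\preceq I_p,\qquad \Gamma\succeq\varsigma^2I_{np}.
\end{equation}
The separation is $\delta=\min_{a\ne b}\|\theta_a-\theta_b\|$. The data are clustered by an $A$-approximate $k$-means algorithm, and $E=\{x:\Ch_1,\Ch_2\in\C(x)\}$. We first bound the margin. The bound allows many misclassified observations and places no further limit on the dependence.

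\begin{proposition}[The margin of $k$-means]
\label{prop:margin}
Assume \eqref{eq:mix} and $\delta\to\infty$. Let $\gamma_n\in(0,1]$ satisfy $n\gamma_ne^{-(1-\eps)\delta^2/8}\to0$ for some fixed $\eps\in(0,1)$. With probability tending to one, the certificate succeeds for $\C(X)$ at $\gamma_n$, and every cluster has at least $\pi_0n/2$ members. After relabeling, the cluster means are within $O_P(1)$ of $\theta_1,\dots,\theta_K$, and $o_P(n)$ rows are misclassified.
\end{proposition}

\begin{theorem}[The sharp threshold]
\label{thm:sharp}
Fix $\alpha,\eps\in(0,1)$, let $\lambda=\lambda_n\ge1$, and let $\delta=\delta_n\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $\lambda=o(n)$ and $\delta^2\ge(8+\eps)\log\lambda$. Under \eqref{eq:mix}, $p_\lambda\to0$ in probability for every pair of clusters. This remains true with the certified margin in place of $g$.
\item[(b)] Let $K=2$ and let $n$ be even. Suppose that $\log\lambda/\log\log n\to\infty$, $\lambda=o(n/\log^2n)$, and $\delta^2\le(8-\eps)\log\lambda$. Take any tests, possibly randomized, whose selective Type I error for \eqref{eq:null} is at most $\alpha$ under every law satisfying \eqref{eq:model} and \eqref{eq:deff}. Then there are vectors $\theta=\theta_n$ with $2\|\theta\|=\delta+o(1)$ such that the power is at most $\alpha+o(1)$ when the rows are independent, half of them $\N(\theta,I_p)$ and half $\N(-\theta,I_p)$.
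\end{enumerate}
\end{theorem}

Proposition~\ref{prop:margin} and part (a) are proved in Appendix~\ref{app:kmeans}, and part (b) in Appendix~\ref{app:lower}. With independent isotropic noise, the optimal number of misclassified observations is about $ne^{-\delta^2/8}$ \citep{LZ}. On the logarithmic scale, the theorem therefore says that \emph{selective inference is possible exactly when fewer observations are misclassified than the effective sample size $n/\lambda$}. For $\lambda=n^\beta$ with $0<\beta<1$, the threshold $8\beta\log n$ lies below the threshold $8\log n$ for exact recovery \citep{CY}. For bounded $\lambda$, any $\delta\to\infty$ is enough.

The stationary test also needs little separation when the groups are interleaved.

\begin{corollary}[Power of the stationary test]
\label{cor:statpower}
Let $X_1,\dots,X_n$ be independent draws from $\sum_a\pi_a\N(\theta_a,I_p)$, with fixed weights $\pi_a>0$, and let the algorithm be invariant under translations. Compute $p_{\rm stat}$ with the window $(n/3,2n/3]$ and $\mathcal H=\{0,\dots,\lfloor n/3\rfloor\}$. If $\delta^2\ge25\log\log n$ and $R+\max_{a,b}\|\theta_a-\theta_b\|=O(\sqrt{\log n})$, then $p_{\rm stat}\to0$ in probability for every pair of clusters.
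\end{corollary}

\section{Discussion}
\label{sec:discussion}

We have shown that conditional inference on the difference between two cluster means does not require a model for the covariance. A bound on the design effect suffices, as does stationarity when the means are bounded. The first test attains the smallest separation that any valid test can attain after $k$-means.

Several questions remain. First, our results are theoretical, the tests are conservative, and their constants are not optimized. In particular, $p_{\rm stat}$ can fall below $0.05$ only when $k$ is about $1{,}300$ or more, so it is meant for long series and large images. Second, validity holds for every algorithm, but power requires a margin that can be certified. We do not have a useful certificate for graph-based methods such as Leiden. Third, the lower bound uses singular null laws in which one observation has a very large mean. Smaller separations may suffice under the stronger null of \citet{YB} and \citet{CG}. Fourth, Corollary~\ref{cor:nongauss} covers neither heavy tails nor counts.

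\appendix

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:nongauss}}
\label{app:main}

\paragraph{Preliminaries and notation.} Assume $\kappa>0$, since otherwise $p_\lambda=1$. Let $\Lambda=\lambda\sigma^2$ and $(\Gamma v)_i=\sum_j\Gamma_{ij}v_j$. Condition \eqref{eq:deff} gives $\|\Gamma v\|_\infty\le\Lambda\|v\|_\infty$. For a Lipschitz map $f:\R^{n\times p}\to\R^{n\times p}$, Stein's identity states that
\begin{equation}
\label{eq:stein}
\E\langle X-\mu,f(X)\rangle=\E\dv_\Gamma f(X),\qquad \dv_\Gamma f=\sum_{i,j}\tr\Big(\frac{\partial f_i}{\partial x_j}\Gamma_{ji}\Big).
\end{equation}
The right side involves only derivatives along the affine support of $X$, and these exist almost surely.

Let $\Delta=x^\top\nu-\Delta_0$, which equals $(x-\mu)^\top\nu$ under the null, and let $d=\|\Delta\|/2$. For a tested row $i$ in cluster $c(i)$, put
\[
a_i=n_0|\nu_i|\le1,\qquad e_i=x_i-\bar x_{c(i)},\qquad m_i=\mu_i-\bar x_{c(i)}.
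\]
Sums over $i$ below run over the tested rows. We have $\sum_ia_i=2n_0$ and $x_i-\mu_i=e_i-m_i$. Until the last step, we replace $s^2$ by $s^2+\eps^2$ for a fixed $\eps>0$. Then $s$ is smooth and $\sum_ia_i\|e_i\|^2\le2n_0s^2$. The functions $s$, $d$, and $\min(g,d)$ are $1$-Lipschitz for $\|\cdot\|_\infty$. On $\{d>0\}$ let $L=2s+s^2/d$, so that
\begin{equation}
\label{eq:TL}
T=\min(g,d)/L,\qquad TL/d\le1 .
\end{equation}

\subsection{The vector field}

Let $\psi(e)=se/\sqrt{s^2+\|e\|^2}$. On $\{d>0\}$, define $b_i=0$ for untested rows and
\[
b_i=a_i\{\psi(e_i)+\psi(m_i)\}-2n_0\nu_i\,s^2\frac{\Delta}{\|\Delta\|^2}
\]
for tested rows. The term $\psi(e_i)$ expands the clusters, the term $\psi(m_i)$ offsets the unknown means, and the last term moves the clusters together.

\begin{lemma}
\label{lem:field}
Under the null, $\|b\|_\infty\le L$, $\langle b,x-\mu\rangle\le0$, and $\dv_\Gamma b\ge\Lambda(\kappa-L/d)$.
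\end{lemma}

\begin{proof}
The first claim follows from $\|\psi\|\le s$. For the second, write $\rho_e=\sqrt{s^2+\|e\|^2}$. Expanding both sides verifies that
\[
\langle\psi(e)+\psi(m),e-m\rangle=s(\rho_e-\rho_m)\Big(1+\frac{s^2+\langle e,m\rangle}{\rho_e\rho_m}\Big).
\]
The last factor lies in $[0,2]$ by the Cauchy--Schwarz inequality, and $\rho_m\ge s$. The expression is thus at most $2s(\rho_e-s)\le\|e\|^2$. Hence $\langle b,x-\mu\rangle\le\sum_ia_i\|e_i\|^2-2n_0s^2\le0$.

For the third claim, let $D\psi$ be the Jacobian of $\psi$ with $s$ held fixed. It is symmetric, and $(s/\rho_e)^3I_p\preceq D\psi(e)\preceq I_p$. We use $|\tr(M\Gamma_{ji})|\le\|M\|_{\rm op}\|\Gamma_{ij}\|_*$. The chain rule splits $\dv_\Gamma b$ into four parts.
\begin{itemize}
\item The term $x_i$ in $e_i$ contributes
\[
\sum_ia_i\tr\{D\psi(e_i)\Gamma_{ii}\}\ge\sigma^2\sum_ia_i\big(1+\|e_i\|^2/s^2\big)^{-3/2}\ge\frac{2n_0\sigma^2}{2^{3/2}}=\frac{\Lambda n_0}{\sqrt2\,\lambda},
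\]
by Jensen's inequality.
\item The cluster means in $e_i$ and $m_i$ contribute at most $\sum_i2a_i\Lambda/|c(i)|\le4\Lambda$ in absolute value.
\item The dependence on $s$ contributes the derivative of $s$ in the direction $\Gamma v$, where $v=\partial b/\partial s$. Since $\|\partial\psi(e)/\partial s\|=\|e\|^3/\rho_e^3\le1$, we have $\|v\|_\infty\le2+2s/d$. This part is at most $\Lambda(2+2s/d)$ in absolute value.
\item The Jacobian of $\Delta\mapsto\Delta/\|\Delta\|^2$ has operator norm $\|\Delta\|^{-2}$. The dependence on $\Delta$ therefore contributes at most $2n_0s^2\|\Delta\|^{-2}\sum_{i,j}|\nu_i\nu_j|\,\|\Gamma_{ij}\|_*\le\Lambda s^2/d^2$ in absolute value.
\end{itemize}
Adding the parts and using $L/d=2s/d+s^2/d^2$ proves the claim.
\end{proof}

\subsection{The tail bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\partial_v$ for the derivative in direction $v$. If $\|v\|_\infty\le1$, then $|\partial_vL|\le2+L/d$, and \eqref{eq:TL} gives
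\[
L|\partial_vT|\le1+T(2+L/d)\le2(1+T)
\]
wherever the derivatives exist. Since $\|\Gamma b\|_\infty\le\Lambda L$, it follows that $|\partial_{\Gamma b}T|\le2\Lambda(1+T)$.

Fix $u\ge1/\kappa$ and $h>0$. Let $F(t)=\min\{1,(t-u)_+/h\}$ and $f=F(T)b$, with $f=0$ where $T\le u$. On $\{T\ge u\}$ the ratio $s/d$ is bounded by \eqref{eq:TL}, so $b$ has bounded derivatives there. Together with the last display, this shows that $f$ is Lipschitz. By \eqref{eq:stein} and Lemma~\ref{lem:field},
\[
0\ge\E\big[F(T)\dv_\Gamma b\big]+\E\big[\partial_{\Gamma b}F(T)\big]
\ge\Lambda\Big(\kappa-\frac1u\Big)\Prob(T\ge u+h)-\frac{2\Lambda(1+u+h)}h\,\Prob(u<T<u+h).
\]
With $H(u)=\Prob(T\ge u)$, this implies
\[
H(u)\ge H(u+h)\Big\{1+\frac{h(\kappa-1/u)}{2(1+u+h)}\Big\}.
\]
Multiply these inequalities over a partition of $[1/\kappa,t]$ and let its mesh tend to zero. We obtain
\[
H(t)\le H(1/\kappa)\exp\Big\{-\int_{1/\kappa}^t\frac{\kappa-1/u}{2(1+u)}\,du\Big\}=H(1/\kappa)\,G_\kappa(t).
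\]
The integral form also shows that $G_\kappa(t)$ is nonincreasing in $t$ and in $\kappa$. Since $T>0$ implies $g>0$, we have $\{T>0\}\subset E$ and $H(1/\kappa)\le\Prob(X\in E)$.

Finally let $\eps\downarrow0$. The modified statistic increases to the one in \eqref{eq:T} wherever the original $s$ is positive. So the original statistic satisfies $\Prob(T>t\mid X\in E)\le G_\kappa(t)$ for all $t>0$. The function $G_\kappa$ is continuous, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nongauss}]
Let $Z$ be one entry of the noise, and let $\tau(z)=e^{V(z)}\int_z^\infty te^{-V(t)}dt$. Integration by parts gives $\E[Zf(Z)]=\E[\tau(Z)f'(Z)]$ for Lipschitz $f$. Moreover,
\[
\tau(z)e^{-V(z)}=\Cov(Z,\one\{Z>z\}),\qquad e^{-V(z)}=\Cov(V'(Z),\one\{Z>z\}).
\]
The functions $z-V'(z)$ and $BV'(z)-z$ are nondecreasing, so $1\le\tau\le B$. Thus \eqref{eq:stein} holds with the random blocks $\Gamma_{ij}=\sum_l\beta_{il}\beta_{jl}\Sigma^{1/2}D_l\Sigma^{1/2}$, where $D_l$ is diagonal with entries in $[1,B]$. These blocks always satisfy \eqref{eq:deff} with the constant $\sigma^2=\tr\Sigma\cdot\min_i\sum_l\beta_{il}^2$. Every use of $\Gamma$ above was a pointwise bound, so the same proof applies.
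\end{proof}

\section{Proof of Theorem~\ref{thm:stat}}
\label{app:stat}

We use three facts about a Gaussian measure $P$ on a Euclidean space.
\begin{enumerate}
\item[(G1)] For Borel sets $\mathcal R,\mathcal B$ and $0<\eps<1$, $P((1-\eps)\mathcal R+\eps\mathcal B)\ge P(\mathcal R)^{1-\eps}P(\mathcal B)^\eps$ \citep{Borell}.
\item[(G2)] If $P$ is centered and $\mathcal R,\mathcal B$ are symmetric and convex, then $P(\mathcal R\cap\mathcal B)\ge P(\mathcal R)P(\mathcal B)$ \citep{Royen}.
\item[(G3)] If $P$ is centered, decreasing its covariance in the order $\preceq$ does not decrease the probability of a symmetric convex set \citep{Anderson}.
\end{enumerate}

\subsection{Stationary noise has little leverage on the contrast}

For $S\subset I$, let $J_S$ be the operator that keeps the rows in $S$ and subtracts their average. For $t>0$, let $G_S=J_S\Gamma J_S^\top$ and $H_S=G_S(G_S+t^{-1}\mathrm{Id})^{-1}$. For a contrast $w$ supported in $S$, let $\ell_S(w)=\sum_{l=1}^p\langle w^{(l)},H_Sw^{(l)}\rangle$, where the matrix $w^{(l)}$ has $w$ in column $l$ and zeros elsewhere.

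\begin{lemma}
\label{lem:lev}
For every stationary $\Gamma$ and every $t>0$, $\ell_I(w)\le\tr(H_I)/(nk)$.
\end{lemma}

\begin{proof}
Write $\Gamma=BB^\top$ and $M_S=J_SB$. Since $\|M_Sz\|_F^2=\min_c\sum_{i\in S}\|(Bz)_i-c\|^2$, the matrix $M_S^\top M_S$ increases with $S$. It has the same nonzero eigenvalues as $G_S$, so $\tr H_S$ increases with $S$. Since $w$ sums to zero, $\langle w^{(l)},Bz\rangle=\langle w^{(l)},M_Sz\rangle$, and maximizing a quadratic gives
\[
\langle w^{(l)},H_Sw^{(l)}\rangle=\max_z\big\{2\langle w^{(l)},Bz\rangle-\|M_Sz\|_F^2-\|z\|^2/t\big\}.
\]
Hence $\ell_S(w)$ decreases as $S\supset\operatorname{supp}(w)$ grows.

Take $S=\operatorname{supp}(w)+\mathcal H$, and for $h\in\mathcal H$ let $w^h_j=w_{j-h}$. We have $\operatorname{supp}(w)\subset S-h\subset I$, so stationarity gives $\ell_I(w)\le\ell_{S-h}(w)=\ell_S(w^h)$. By Parseval's identity, $\sum_h\langle w^h,f\rangle^2\le\|\hat w\|_\infty^2\|f\|^2$ for every $f\in\R^S$. Summing over $h$,
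\[
|\mathcal H|\,\ell_I(w)\le\sum_h\ell_S(w^h)\le\|\hat w\|_\infty^2\tr H_S\le\|\hat w\|_\infty^2\tr H_I.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:ball}
Let $Y=J_I(X-\mu)$. For every stationary $\Gamma$ and all $\rho,\tau>0$,
\[
\Prob\big(\rad(Y)\le\rho,\ \|Y^\top w\|\ge\tau\big)\le2\exp\Big(-\frac{3k\tau^2}{8\rho^2}\Big)\,\Prob\big(\rad(Y)\le2\rho\big).
\]
\end{lemma}

\begin{proof}
Write $G=G_I$, $H=H_I$, and $h=\tr H$. We may assume that $Y^\top w$ is not almost surely zero. Let $K_\rho=\{y:\rad(y)\le\rho\}$, which is symmetric and convex. Reweighting the law of $Y$ by $e^{-t\|y\|_F^2/2}$ gives $P_t=\N(0,H/t)$, with normalizing constant $Z_t=\det(\mathrm{Id}+tG)^{-1/2}$. Put $z=tn\rho^2$. A centered $y\in K_\rho$ has $\|y\|_F^2\le n\rho^2$. By (G2), the left side of the lemma is therefore at most
\[
e^{z/2}Z_t\,P_t(K_\rho)\,P_t(\|Y^\top w\|\ge\tau).
\]
Under $P_{t/4}$, the covariance of $Y/2$ is $G(4\,\mathrm{Id}+tG)^{-1}\preceq H/t$. So (G3) gives
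\[
\Prob(Y\in K_{2\rho})\ge Z_{t/4}P_{t/4}(K_{2\rho})\ge Z_{t/4}P_t(K_\rho).
\]
Also $Z_t/Z_{t/4}=\det(\mathrm{Id}-\frac34H)^{1/2}\le e^{-3h/8}$.

Under $P_t$, $\|Y^\top w\|^2$ is $v$ times a convex combination of $\chi_1^2$ variables, where $v=\ell_I(w)/t\le h\rho^2/(zk)$ by Lemma~\ref{lem:lev}. The map $u\mapsto\cosh\sqrt u$ is convex, so the expectation of $\cosh(a\|Y^\top w\|)$ is at most $e^{a^2v/2}$. Markov's inequality gives $P_t(\|Y^\top w\|\ge\tau)\le2e^{-\tau^2/(2v)}$. The ratio of the two probabilities in the lemma is thus at most
\[
2\exp\Big(\frac z2-\frac{3h}8-\frac{zk\tau^2}{2h\rho^2}\Big)\le2\exp\Big(\frac z2-\frac{\tau\sqrt{3zk}}{2\rho}\Big),
\]
by the inequality of arithmetic and geometric means. Choose $t$ so that $z=3k\tau^2/(4\rho^2)$.
\end{proof}

\subsection{Conditioning on the selection event}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Fix $t>0$ and let $q=21/19$. Partition $\{T_{\rm stat}\ge t\}$ into the sets
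\[
\mathcal R_{jl}=\{x:T_{\rm stat}\ge t,\ q^{j-1}<r\le q^j,\ q^l\le d_w<q^{l+1}\},\qquad j,l\in\mathbb Z,
\]
and let $\mathcal B_j=\{x:\rad(x-\mu)\le2q^j\}$. Under the null, $\rad(x-\mu)\le r$ and $d_w=\|(x-\mu)^\top w\|$. Lemma~\ref{lem:ball} then gives
\begin{equation}
\label{eq:piece}
\Prob(X\in\mathcal R_{jl})\le2\exp\big(-\tfrac38kq^{2l-2j}\big)\Prob(X\in\mathcal B_j).
\end{equation}

Consider a nonempty $\mathcal R_{jl}$. Let $\gamma=tq^{3j-2l-5}$ and $\eps=\gamma/(3q^j)$. On $\mathcal R_{jl}$ we have $\gamma<tr^3/d_w^2\le\min(g,d_w/20)$. Since $d_w\le r$, this gives $\eps\le1/60$. Let $\mathcal R'_{jl}=(1-\eps)\mathcal R_{jl}+\eps\mathcal B_j$. By (G1) and \eqref{eq:piece},
\[
\Prob(X\in\mathcal R_{jl})\le2^{1/60}\exp\{-kt/(8q^5)\}\,\Prob(X\in\mathcal R'_{jl}).
\]
Every $x'\in\mathcal R'_{jl}$ satisfies $\rad(x'-x)\le3\eps q^j=\gamma$ for some $x\in\mathcal R_{jl}$. Since $\gamma<g(x)$ and $E$ is invariant under translations, $x'\in E$. Both $r$ and $d_w$ are $1$-Lipschitz for the seminorm $\rad$, so
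\[
\tfrac{19}{20}q^{j-1}<r(x')<\tfrac{21}{20}q^j,\qquad \tfrac{19}{20}q^l<d_w(x')<\tfrac{21}{20}q^{l+1}.
\]
The endpoints of each open interval have ratio $q^2$. A given $x'$ is therefore compatible with at most two values of $j$ and two values of $l$. Summing over $j$ and $l$,
\[
\Prob(T_{\rm stat}\ge t)\le4\cdot2^{1/60}e^{-kt/(8q^5)}\,\Prob(X\in E)\le5e^{-kt/14}\,\Prob(X\in E).\qedhere
\]
\end{proof}

\section{The margin and power of $k$-means}
\label{app:kmeans}

\subsection{Proof of Proposition~\ref{prop:cert}}

\begin{lemma}
\label{lem:loc}
Take a partition into $K$ clusters with labels $a(i)$ and smallest cluster size $n_{\min}$, and points $c_1,\dots,c_K$ with $\sum_i\|x_i-c_{a(i)}\|^2\le W$. Let $\|x'-x\|_\infty\le\gamma$. If $\C$ is $A$-approximate, then each $c_a$ is within $(1+\sqrt A)(\sqrt W+\gamma\sqrt n)/\sqrt{n_{\min}}$ of a cluster mean of $\C(x')$.
\end{lemma}

\begin{proof}
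Let $M$ have rows $c_{a(i)}$, and let $M'$ replace each row of $x'$ by its cluster mean under $\C(x')$. Then $\|x'-M\|_F\le\sqrt W+\gamma\sqrt n$ and $\|x'-M'\|_F\le\sqrt A\,\|x'-M\|_F$. Some row with label $a$ has $\|M_i-M'_i\|\le\|M-M'\|_F/\sqrt{n_{\min}}$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
By Lemma~\ref{lem:loc} and Step~1 of the certificate, the clusters $G'_a$ of $\C(x')$ can be labeled so that their means satisfy $\|c'_a-c_a\|\le\eta_0$. Suppose that these bounds hold with some $\eta\le\eta_0$. If row $i$ moves from cluster $a$ to cluster $b$, then $\|x'_i-c'_b\|\le\|x'_i-c'_a\|$, so $\|x_i-c_b\|\le\|x_i-c_a\|+2(\eta+\gamma)$. Thus $i\in\mathcal A(\eta)$, and $x_i$ is within $\rho_i$ of both $c_a$ and $c_b$. With $G_a$ the clusters of $\mathcal G$,
\[
|G'_a|\,(c'_a-c_a)=\sum_{i\in G'_a}(x'_i-x_i)+\sum_{i\in G'_a\setminus G_a}(x_i-c_a)-\sum_{i\in G_a\setminus G'_a}(x_i-c_a),
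\]
and so $\|c'_a-c_a\|\le\Psi(\eta)$. By induction the bounds hold with $\eta_*$. If $\mathcal A(\eta_*)$ is empty, no row moves.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:margin}}

Let $Z=X-\mu$ and $\gamma=\gamma_n$. Fix $M>0$, and work on the event $\|Z\|_F^2\le Mn$, which has probability at least $1-p/M$. Constants $C$ may depend on $M$, $\eps$, and the fixed parameters, and $n$ is large. We run the certificate on a partition $\mathcal G$ of minimum cost $W\le Mn$. If it succeeds, then $\C(X)=\mathcal G$ by Proposition~\ref{prop:cert}.

\emph{Step 1: localization.} By Lemma~\ref{lem:loc}, the means of $\mathcal G$ can be labeled so that $\|c_a-\theta_a\|\le C_0=2\sqrt{M/\pi_0}$. The row $X_i$ is then within $\|Z_i\|+C_0$ of the mean with its true label, and at least $\delta-\|Z_i\|-C_0$ from the other means. Therefore
\begin{equation}
\label{eq:far}
\|Z_i\|\ge\delta/2-C
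\end{equation}
for every misclassified row. At most $Cn/\delta^2$ rows satisfy \eqref{eq:far}. Hence $n_{\min}\ge\pi_0n/2$ and $\eta_0\le C$, and Step~1 of the certificate passes. The same distance bounds show that every $i\in\mathcal A(\eta_0)$ satisfies \eqref{eq:far}, with a larger $C$, and that $\rho_i\le2\|Z_i\|$ for these rows. It remains to bound the probability that Step~3 of the certificate fails.

\emph{Step 2: failure produces a set of nearly tied rows.} Suppose that $S=\mathcal A(\eta_*)$ is nonempty. Let $V=\sum_{i\in S}\|Z_i\|$ and $v=\lceil V\rceil$. For $i\in S$, let $a_i$ be its label and $b_i$ the label of the nearest other mean. At termination $\eta_*\le\Psi(\eta_*)\le\gamma+CV/n$, so $\zeta_i\le C(\gamma+v/n)$ on $S$. Thus
\[
\sum_{i\in S}\big(\|X_i-c_{b_i}\|^2-\|X_i-c_{a_i}\|^2\big)\le\sum_{i\in S}2\zeta_i\rho_i\le\omega_v,\qquad \omega_v=Cv(\gamma+v/n),
\]
and each term on the left is nonnegative. For $B\subset S$ define
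\[
\Phi_B(x)=\min_{\tilde c}\Big\{\sum_{i\notin S}\min_a\|x_i-\tilde c_a\|^2+\sum_{i\in B}\|x_i-\tilde c_{a_i}\|^2+\sum_{i\in S\setminus B}\|x_i-\tilde c_{b_i}\|^2\Big\},
\]
where the minimum is over centers with $\|\tilde c_a-\theta_a\|\le C_0$ for all $a$. Every $\Phi_B(X)$ lies in $[W,W+\omega_v]$. So $X$ belongs to
\[
\mathcal T=\big\{x:\max_B\Phi_B(x)-\min_B\Phi_B(x)\le\omega_v\big\}.
\]

\emph{Step 3: the set $\mathcal T$ is thin.} Fix $S$ with $|S|=\ell$, the pairs $a_i\ne b_i$, and $v$, so that $\mathcal T$ is deterministic. Let $u_i$ be the unit vector along $\theta_{a_i}-\theta_{b_i}$. Suppose that $x,x'\in\mathcal T$ agree outside $S$, and that $x'_i=x_i+t_iu_i$ on $S$. For a center $\tilde c_a$,
\[
\|x'_i-\tilde c_a\|^2-\|x_i-\tilde c_a\|^2=\|x'_i\|^2-\|x_i\|^2-2t_i\langle u_i,\tilde c_a\rangle,
\]
and replacing $\tilde c_a$ by $\theta_a$ changes the right side by at most $2C_0|t_i|$. With $B=\{i\in S:t_i>0\}$, it follows that
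\[
2\omega_v\ge(\Phi_{S\setminus B}-\Phi_B)(x')-(\Phi_{S\setminus B}-\Phi_B)(x)\ge(2\delta-4C_0)\sum_{i\in S}|t_i|\ge2\sum_{i\in S}|t_i|.
\]
Every section of $\mathcal T$ in these $\ell$ directions lies in an $\ell_1$ ball of radius $\omega_v$. Its volume is at most $(2\omega_v)^\ell/\ell!$.

\emph{Step 4: the union bound.} Write $Z=Z^0+\varsigma Z^1$, where $Z^1$ has independent standard normal entries and is independent of $Z^0$. Let $\beta=(1-\eps/2)/2$ and $q=e^{-(1-\eps)\delta^2/8}$. On \eqref{eq:far} we have $e^{\|Z_i\|}\le qe^{\beta\|Z_i\|^2}$. So on the event in Step~2,
\[
1\le e^{1-v}e^V\le e^{1-v}q^\ell\prod_{i\in S}e^{\beta\|Z_i\|^2}.
\]
Let $Q_i=\E(e^{\beta\|Z_i\|^2}\mid Z^0)$. Since $\Gamma_{ii}\preceq I_p$, we have $\E Q_i\le(2/\eps)^{p/2}$. Thus $\sum_iQ_i\le Mn$ except with probability $(2/\eps)^{p/2}/M$, and we condition on such a $Z^0$. The rows are now independent. Reweighting row $i$ by $e^{\beta\|Z_i\|^2}/Q_i$ makes it an isotropic Gaussian with variance at least $\varsigma^2$. By Step~3, the event in Step~2 with given $S$, pairs, and $v$ has conditional probability at most
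\[
e^{1-v}\,\frac{(2q\omega_v/\varsigma)^\ell}{\ell!}\prod_{i\in S}Q_i .
\]
We have $\sum_{v\ge1}e^{-v}v^j\le C^jj!$ for $j\ge1$, and $(2\ell)!\le4^\ell(\ell!)^2$. The sum over $v$ is therefore at most $(Cq)^\ell(\gamma^\ell+\ell!/n^\ell)\prod_{i\in S}Q_i$. There are at most $K^{2\ell}$ choices of pairs, and $\sum_{|S|=\ell}\prod_{i\in S}Q_i\le(Mn)^\ell/\ell!$. The total is at most
\[
\sum_{\ell\ge1}\{Cq(n\gamma+1)\}^\ell\to0.
\]
Letting $M\to\infty$ completes the proof.\qed

\subsection{Proofs of Theorem~\ref{thm:sharp}(a) and Corollary~\ref{cor:statpower}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Choose $\eps'>0$ with $(1-\eps')/8>1/(8+\eps)$. Then $\lambda e^{-(1-\eps')\delta^2/8}\to0$. Since also $\lambda/n\to0$, there are powers of two $\gamma_n\to0$ with $n\gamma_n/\lambda\to\infty$ and $n\gamma_ne^{-(1-\eps')\delta^2/8}\to0$. By Proposition~\ref{prop:margin}, with probability tending to one the certified margin is at least $\gamma_n$ and $\kappa$ is of order $n/\lambda$. Moreover, $d\ge\delta/2-O_P(1)$, and $0<s=O_P(1)$ because the cost is $O_P(n)$. Thus $\kappa\to\infty$ and $\kappa T\to\infty$ in probability. For fixed $z\ge1$, $G_\kappa(z/\kappa)\to\sqrt z\,e^{(1-z)/2}$, and this limit tends to zero as $z\to\infty$.
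\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:statpower}]
Apply Proposition~\ref{prop:margin} given the true labels, with $\eps=0.01$ and $\gamma_n=(\log n)^3/n$. With probability tending to one, $g\ge\gamma_n$ and each cluster has of order $n$ members in the window. Since the cost is $O_P(n)$, these members average to within $O_P(1)$ of their cluster mean. Hence $d_w\to\infty$ in probability, while $r=O_P(\sqrt{\log n})$.

Each cluster consists of the rows that fall in a Voronoi cell $\mathcal V$. Such cells form a class of bounded Vapnik--Chervonenkis dimension. Symmetrization, Sauer's lemma, the bounded differences inequality, and a union bound over a grid of $n^2$ frequencies give
\[
\sup_{\mathcal V,\omega}\Big|\sum_{n/3<j\le2n/3}\big\{\one\{X_j\in\mathcal V\}-\Prob(X_1\in\mathcal V)\big\}e^{\mathrm i\omega j}\Big|=O_P\big(\sqrt{n\log n}\big).
\]
So the average of $e^{\mathrm i\omega j}$ over either cluster's members in the window is uniformly within $O_P(\sqrt{\log n/n})$ of its average over the whole window. Thus $\|\hat w\|_\infty^2=O_P(\log n/n)$ and $1/k=O_P(\log n/n)$. It follows that $1/(kT_{\rm stat})=O_P(1/\sqrt{\log n})$.
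\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}(b)}
\label{app:lower}

The idea is that one observation with a distant mean can cancel the difference between the two average means. Given the selection event, that observation sits next to the boundary between the clusters. Below the threshold, many observations are already that close to the boundary, and one more cannot be detected.

Let $\varphi$ be the standard normal density, and put
\[
m=\delta/2,\qquad c=\lambda/(4n),\qquad \beta=m/c,\qquad N_0=n\varphi(m)/\beta=\lambda\varphi(m)/(4m).
\]
The assumptions give $m\to\infty$, $m^2\le2\log n$, $cn\to\infty$, and $c\log^2n\to0$. They also give $\lambda e^{-m^2/2}\ge\lambda^{\eps/8}$, so $N_0/\log n\to\infty$.

Fix balanced labels $y\in\{\pm1\}^n$ with $y_1=1$ and $y_2=-1$. Let $f=(1,-1,0,\dots,0)^\top$ and $\tilde y=y-f$, and fix a unit vector $e\in\R^p$. Let $Q$ be the law of
\[
X_i=my_ie+\tilde y_i\xi+Z_i,
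\]
where $\xi\sim\N(0,cI_p)$ and the $Z_i\sim\N(0,I_p)$ are independent. Given $\xi$, this law is within total variation distance $\|\xi\|$ of the alternative with $\theta=me+\xi$. Also $\|\xi\|\le c^{1/4}$ with probability tending to one. If $\phi(x)$ is the probability that the test rejects, it therefore suffices to prove $\E_Q\phi\le\alpha+o(1)$.

\emph{Step 1: slicing $Q$.} Call $\hat y\in\{\pm1\}^n$ \emph{good} if $\hat y_1=1$, $\hat y_2=-1$, and $\hat y$ differs from $y$ in at most $n/m^3$ places. Fix a good $\hat y$. Let $E$ be the event that the algorithm returns this partition, and let $\nu$ be its contrast, positive where $\hat y_i=1$. Put
\[
\Delta=X^\top\nu,\qquad u=\Delta/\|\Delta\|,\qquad z=Xu,\qquad V=X-zu^\top,\qquad t=z_1-z_2 .
\]
Then $Vu=0$, $V^\top\nu=0$, and $\nu^\top z=\|\Delta\|$. In polar coordinates for $\Delta$, Lebesgue measure is proportional to $\|\Delta\|^{p-1}du\,dV\,dz$ on $\{\nu^\top z>0\}$. The density of $Q$ is a function of $(u,V)$ times the $\N(m\langle e,u\rangle y,\,I_n+c\tilde y\tilde y^\top)$ density of $z$. Now condition this normal law on $t$. We find that $\|\Delta\|^{1-p}dQ$ is a mixture over $(u,V,t)$ of the restrictions to $\{\nu^\top z>0\}$ of the Gaussian laws
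\[
Q_{u,V,t}:\quad X=V+zu^\top,\quad z\sim\N(\bar z,U),\quad \bar z=m\langle e,u\rangle\tilde y+\tfrac t2f,\quad U=I_n-\tfrac12ff^\top+c\tilde y\tilde y^\top .
\]
The diagonal entries of $U$ are at least $1/2$, and its absolute row sums are at most $1+\lambda/4$. So the blocks $\Gamma_{ij}=U_{ij}uu^\top$ satisfy \eqref{eq:deff} once $\lambda\ge4$.

Call $(u,t)$ \emph{good} if $\|u-e\|\le m^{-2}$ and $m\le t\le3m$, and fix such a pair. Let $b=\frac12\sum_i|\nu_i|z_i$ and $h_j=\hat y_j(z_j-b)$. Under $Q_{u,V,t}$ the cluster means differ by $(\nu^\top z)u$, which is nonzero almost surely. On $E$ each row is at least as close to its own cluster mean as to the other, which says that $(\nu^\top z)h_j\ge0$ for all $j$. Since $h_1+h_2=t>0$, we have almost surely on $E$
\begin{equation}
\label{eq:orient}
h_j\ge0\ \text{ for all }j,\qquad \nu^\top z=\sum_j|\nu_j|h_j\ge m/n>0 .
\end{equation}

\emph{Step 2: null laws.} Take $j\ge3$ with $\hat y_j=y_j$, and write $h_j=a_j^\top z$. Uniformly over all good choices,
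\[
\nu^\top\tilde y=2+o(1),\qquad \tilde y^\top a_j=1+o(1),\qquad \nu^\top(I_n-\tfrac12ff^\top)a_j=O(1/n).
\]
Since $cn\to\infty$, the ratio $\beta_j=\nu^\top\bar z/(\nu^\top Ua_j)$ equals $(1+o(1))\beta$. Reweighting $Q_{u,V,t}$ by $e^{-\beta_jh_j}$ keeps the covariance and changes the mean of $z$ to $\bar z-\beta_jUa_j$, which is orthogonal to $\nu$. Because $V^\top\nu=0$, the reweighted law satisfies \eqref{eq:null}. The validity of the test gives
\[
\E_{Q_{u,V,t}}\big[(\phi-\alpha)\,e^{-\beta_jh_j}\,\one_E\big]\le0 .
\]
By \eqref{eq:orient}, the restriction to $\{\nu^\top z>0\}$ has no effect on $E$. Sum over $j$, integrate over $V$ and the good $(u,t)$, and sum over the good $\hat y$. The result is
\begin{equation}
\label{eq:N}
\E_Q[(\phi-\alpha)N]\le0,\qquad N=\Big(\frac{2m}{\|\Delta\|}\Big)^{p-1}\sum_{j\ge3:\ \hat y_j=y_j}e^{-\beta_jh_j}.
\end{equation}
Here $N$ is computed from the returned partition, and $N=0$ unless that partition and $(u,t)$ are good. By \eqref{eq:orient}, $0\le N\le(2n)^p$. We finish by showing that $\E_Q|N/N_0-1|\to0$.

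\emph{Step 3: the returned partition.} Gaussian tail bounds and Markov's inequality with a high moment show that the following hold with probability $1-O(n^{-p-1})$:
\begin{itemize}
\item $\|\xi\|=O(\sqrt{c\log n})=o(1/m)$;
\item the average of $Z_i$ in each true group is $O(\sqrt{\log n/n})$;
\item $\sum_i\|Z_i\|^4=O(n)$.
\end{itemize}
On this event, Lemma~\ref{lem:loc} puts the cluster means within $O(1)$ of $\pm me$. A misclassified row therefore has $\|Z_i\|\ge m/2$. There are $O(n/m^4)$ such rows, and their norms sum to $O(n/m^3)$. Hence the cluster means are $\pm me+o(1/m)$. Labeling the cluster near $me$ by $+1$, we get
\[
\|u-e\|=o(m^{-2}),\qquad b=o(1/m),\qquad \|\Delta\|=2m+o(1).
\]
If also $\|Z_1\|,\|Z_2\|<m/4$, which has probability tending to one, then the partition and $(u,t)$ are good.

\emph{Step 4: counting the rows near the boundary.} Since $m\log n/\beta=c\log n\to0$, there is a deterministic $\rho=o(1/m)$ with $|b|+3\log n/\beta\le\rho$ on the event in Step~3. Choose $\eta\to0$ with $\eta^3N_0/\log n\to\infty$, and cover $[-2\rho,2\rho]$ by consecutive bins of length $\eta/\beta$. Condition on a $\xi$ as in Step~3, and take a unit vector $v$ with $\|v-e\|\le m^{-2}$. The variables $\langle X_j,v\rangle$ are independent, and each has density $(1+o(1))\varphi(m)$ throughout the bins. The number of rows from either true group in a bin therefore has mean $(1+o(1))\eta N_0/2$. Chernoff's bound shows that it is within a factor $1\pm\eta$ of its mean, except with probability $2e^{-\eta^3N_0/7}$. This holds for all bins and all $v$ in an $n^{-4}$-net of these unit vectors with probability $1-O(n^{-p-1})$, since there are only polynomially many choices.

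Replacing $u$ by the nearest point of the net changes each $z_j$ by at most $n^{-3}$, which is far less than the bin length. Rows with $|z_j|>\rho$ contribute at most $1/n$ in total to the sum in \eqref{eq:N}. That sum runs over the rows of one true group to the right of $b$ and the rows of the other to the left. Whenever $N\ne0$ on these events, we therefore have
\[
N=(1+o(1))\cdot2\cdot\frac{\eta N_0}2\sum_{l\ge0}e^{-l\eta}=(1+o(1))N_0,
\]
uniformly. By Step~3, $N\ne0$ with probability tending to one. The exceptional events contribute at most $(2n)^p\,O(n^{-p-1})=o(1)$ to $\E_QN$. Thus $\E_Q|N/N_0-1|\to0$, and \eqref{eq:N} gives $\E_Q\phi\le\alpha+o(1)$.\qed

\end{document}
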